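# A short proof of Sargent's theorem on values of linear maps on quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sargent proved that an irrational linear map takes a dense set of values at the integer points of a rational quadric, under conditions on dimension, rank and signature. We give a short proof of the full theorem. Like the original, it uses Ratner's orbit closure theorem. A single commutator identity replaces the original analysis of intermediate Lie algebras, and no normal forms or algebraic groups are needed. We also show that both numerical hypotheses are sharp.

## 1. Introduction

**Theorem** (Sargent [8, Theorem 1.2]). *Let $Q$ be a non-degenerate indefinite quadratic form on $\mathbb R^d$ with rational coefficients. Let $a\in\mathbb Q$, and suppose that $X_{\mathbb Z}=\{x\in\mathbb Z^d:Q(x)=a\}$ is infinite. Let $M=(L_1,\dots,L_s):\mathbb R^d\to\mathbb R^s$ be a linear map with kernel $K$, and suppose that:*

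1. *$d>2s$ and $\operatorname{rank}(Q|_K)\ge 3$;*
2. *$Q|_K$ is indefinite;*
3. *for every $\alpha\in\mathbb R^s\setminus\{0\}$, the form $\alpha_1L_1+\dots+\alpha_sL_s$ is not rational.*

*Then $M(X_{\mathbb Z})$ is dense in $\mathbb R^s$.*

The form $Q|_K$ is allowed to be degenerate.

**Previous work.** The only proof of the full theorem that I know is Sargent's. It first puts $(Q,M)$ in a normal form, by induction on $s$. Ratner's theorem then gives a group $F$, which must be shown to equal $SO(Q)^\circ$. A Galois argument excludes small $F$-invariant subspaces. The longest step [8, Lemma 4.2 and Proposition 4.1] repeatedly enlarges a subgroup of $F$ indexed by three integers. It uses a decomposition of $\mathfrak{so}(Q)$ into ten blocks, five explicit changes of coordinates and three cases. The proof also quotes the Borel–Harish-Chandra theorem, Shah's theorem that $F$ comes from a $\mathbb Q$-group [11, Proposition 3.2], and real approximation for algebraic groups.

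Later results have different hypotheses. Sargent [9] obtained an asymptotic count when $Q|_K$ is non-degenerate of signature $(r_1,r_2)$ with $r_1\ge3$ and $r_2\ge1$. Ghosh, Gorodnik and Nevo [3] obtained rates of density for generic linear maps. Lazar [4] treated an $S$-adic variant that requires a finite place.

**What is new.** The main contribution is the proof. We take a maximal subspace $U\supseteq K$ whose infinitesimal rotations all lie in the Lie algebra of $F$. Any two such subspaces of dimension greater than $d/2$ can be merged (Lemma 2), so $U$ is $F$-invariant. A Galois argument then gives $U=\mathbb R^d$, which is the required statement about $F$.

This removes the normal form, both inductions, the block computations and all separate treatment of degenerate $Q|_K$. It also removes the three quoted theorems on algebraic groups. In their place we need only a short consequence of Poincaré recurrence (Lemma 3). No result of [8] is used.

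Section 4, which is not needed for the proof, settles the two questions about hypothesis (1) raised in [8, Remark 1.4].

**What is borrowed.** The reduction to an orbit closure is the Raghunathan–Margulis approach to the Oppenheim conjecture. Lemma 1 is a coordinate-free counterpart of [8, Lemma 3.4]. The idea of combining automorphisms of $\mathbb C$ with $d>2s$ comes from [8, Lemma 3.7]. Groups generated by two special linear or orthogonal groups of subspaces are studied, for a related problem, in [10, §3]. Lemma 3 is a standard form of Borel's density theorem, proved by the method of Furstenberg [2] and Dani [1].

**What is quoted.** The one deep input, as in [8], is the following.

**Ratner's theorem** ([6]; see also [5]). *Let $\Lambda=SL_d(\mathbb Z)$, and let $H\le SL_d(\mathbb R)$ be generated by unipotent one-parameter subgroups. Then there is a closed connected subgroup $F\supseteq H$ of $SL_d(\mathbb R)$ such that $\overline{H\Lambda}=F\Lambda$ and $F\cap\Lambda$ is a lattice in $F$.*

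Besides Poincaré recurrence, we use three textbook facts:

- The fixed field of $\operatorname{Aut}(\mathbb C)$ is $\mathbb Q$.
- The group $O(Q)$ is transitive on the non-zero vectors with a given value of $Q$ (Witt's theorem, see [7, Chapter IV]).
- If $Q(v_+)>0>Q(v_-)$, the reflections in $v_+$ and $v_-$ generate $O(Q)$ modulo its identity component $SO(Q)^\circ$.

## 2. Three lemmas

Let $B$ be the symmetric bilinear form with $B(x,x)=Q(x)$, extended bilinearly to $\mathbb C^d$. Orthogonality always refers to $B$. For vectors $u,v$, define a linear operator $u\wedge v$ by
$$(u\wedge v)x=B(v,x)\,u-B(u,x)\,v .$$
For subspaces $U,W$, let $U\wedge W$ be the span of the operators $u\wedge w$ with $u\in U$ and $w\in W$. Every element of $U\wedge U$ has image in $U$.

If $A$ is the Gram matrix of $B$, then $u\wedge v=(uv^T-vu^T)A$. Hence $\mathbb R^d\wedge\mathbb R^d=\mathfrak{so}(Q)$. For $g\in O(Q)$ and $Y\in\mathfrak{so}(Q)$, the definition gives
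$$g(u\wedge v)g^{-1}=gu\wedge gv,\qquad [Y,u\wedge v]=Yu\wedge v+u\wedge Yv. \tag{$*$}$$

**Lemma 1.** *Let $U,E$ be subspaces of $\mathbb R^d$, or of $\mathbb C^d$, with $\operatorname{rank}(Q|_U)\ge3$. If $E$ is invariant under $U\wedge U$ and $E\not\subseteq U^\perp$, then $E\supseteq U$.*

*Proof.* Take $z\in E\setminus U^\perp$, and $v\in U$ with $B(v,z)=1$. For $u\in U\cap z^\perp$ we have $(u\wedge v)z=u$. So $E$ contains the hyperplane $U\cap z^\perp$ of $U$.

A quadratic form that vanishes on a hyperplane is a product of two linear forms, so it has rank at most $2$. Hence $U\cap z^\perp$ contains a vector $c$ with $Q(c)\neq0$. Repeating the first paragraph with $c$ in place of $z$ gives $E\supseteq U\cap c^\perp$. This subspace and $c$ together span $U$. ∎

**Lemma 2 (merging).** *Let $U,W\subseteq\mathbb R^d$ be subspaces on each of which $Q$ has rank at least $3$, and suppose that $\dim U+\dim W>d$. If a Lie subalgebra $\mathfrak f\subseteq\mathfrak{so}(Q)$ contains $U\wedge U$ and $W\wedge W$, then it contains $(U+W)\wedge(U+W)$.*

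*Proof.* We must show that $U\wedge W\subseteq\mathfrak f$. Since
$$\dim(U\cap W)>d-\dim(U+W)=\dim(U+W)^\perp,$$
the space $U\cap W$ is not orthogonal to $U+W$. By symmetry, assume that it is not orthogonal to $U$.

The subspace $E=\{u\in U:u\wedge W\subseteq\mathfrak f\}$ contains $U\cap W$, so $E\not\subseteq U^\perp$. For $Y\in U\wedge U$, $u\in E$ and $w\in W$, we have $Yw\in U$, and so
$$Yu\wedge w=[Y,u\wedge w]-u\wedge Yw\in\mathfrak f .$$
Thus $E$ is invariant under $U\wedge U$. Lemma 1 gives $E=U$. ∎

**Lemma 3.** *Let $\Delta$ be a lattice in a closed subgroup $F\le SL_d(\mathbb R)$, and let $N$ be a nilpotent matrix in the Lie algebra of $F$. Then every $\Delta$-invariant subspace $E\subseteq\mathbb C^d$ is $N$-invariant.*

*Proof.* Put $u_t=\exp(tN)$. For $g\in F$, the Plücker coordinates of $u_tgE$ are polynomials in $t$. So $u_tgE$ has a limit in the Grassmannian as $t\to\infty$, and this limit is fixed by every $u_t$.

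By Poincaré recurrence, a dense set of points $g\Delta\in F/\Delta$ satisfy $u_{t_n}g\Delta\to g\Delta$ for some sequence $t_n\to\infty$. The map $g\Delta\mapsto gE$ is well defined and continuous, so for these points the limit above is $gE$ itself. Hence every $u_t$ fixes $gE$ for a dense set of $g\Delta$, and by continuity it fixes $E$. Now differentiate at $t=0$. ∎

## 3. Proof of the theorem

Rescale $Q$ and $a$ so that the Gram matrix of $Q$ is integral. By (3) the $L_i$ are linearly independent. So $M$ is surjective, and $\dim K=d-s>d/2$.

**Step 1. The Lie algebra $K\wedge K$ is generated by nilpotent matrices.**

By (2) there are $e,e'\in K$ with $Q(e)=Q(e')=0$ and $B(e,e')=1$. Let $P$ be their span and put $K_0=K\cap P^\perp$, so that $K=P\oplus K_0$.

Let $u,v\in K_0$. The operator $e\wedge u$ maps
$$\mathbb R^d\to\operatorname{span}(e,u)\to\mathbb Re\to0,$$
so it is nilpotent. Likewise $e'\wedge v$ is nilpotent. By $(*)$,
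$$[e\wedge u,\;e'\wedge v]=B(u,v)\,e'\wedge e-u\wedge v .$$
Since $\operatorname{rank}(Q|_K)\ge3$, we may take $u=v$ with $Q(u)\ne0$. So the Lie algebra generated by $e\wedge K_0$ and $e'\wedge K_0$ contains $e'\wedge e$. By the same formula it contains $K_0\wedge K_0$, and therefore it is $K\wedge K$.

**Step 2. The orbit closure.**

Let $H\le O(Q)$ be generated by the one-parameter groups $\exp(tN)$ with $N\in K\wedge K$ nilpotent. Each such $N$ has image in $K$, so $M\circ h=M$ for all $h\in H$. Let $F$ be the group given by Ratner's theorem, and let $\mathfrak f$ be its Lie algebra. By Step 1, $K\wedge K\subseteq\mathfrak f$.

For $h\in H$ and $\gamma\in\Lambda$, the form $Q\circ h\gamma=Q\circ\gamma$ has an integral Gram matrix. Hence $g\mapsto Q\circ g$ is locally constant on $\overline{H\Lambda}$. Since $F$ is connected, $F\subseteq O(Q)$. Moreover, if $h_n\gamma_n\to g\in F$, then $Q\circ\gamma_n=Q$ for large $n$. Thus
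$$F\subseteq\overline{H\Gamma},\qquad\text{where }\Gamma=\Lambda\cap O(Q).$$

**Step 3. We have $F=SO(Q)^\circ$.**

Let $U\subseteq\mathbb R^d$ be maximal among the subspaces that contain $K$ and satisfy $U\wedge U\subseteq\mathfrak f$. For $g\in F$, $(*)$ gives $gU\wedge gU\subseteq\mathfrak f$. Lemma 2 applies to $U$ and $gU$, so $U+gU=U$ by maximality. Thus $U$ is $F$-invariant.

Let $\sigma\in\operatorname{Aut}(\mathbb C)$ act on $\mathbb C^d$ coordinatewise, and write $U_{\mathbb C}$ and $K_{\mathbb C}$ for the complex spans of $U$ and $K$. The lattice $F\cap\Lambda$ consists of integer matrices, which commute with $\sigma$, so it preserves $\sigma(U_{\mathbb C})$. By Lemma 3 and Step 1, $K\wedge K$ also preserves $\sigma(U_{\mathbb C})$, and hence so does its complex span $K_{\mathbb C}\wedge K_{\mathbb C}$. Since
$$\dim\sigma(U_{\mathbb C})\ge d-s>s=\dim K_{\mathbb C}^\perp,$$
Lemma 1 gives $\sigma(U_{\mathbb C})\supseteq K$.

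Therefore $R=\bigcap_\sigma\sigma(U_{\mathbb C})$ contains $K$ and is invariant under $\operatorname{Aut}(\mathbb C)$. Its reduced row echelon basis is unique, so it is fixed by $\operatorname{Aut}(\mathbb C)$ and is rational. If $R\ne\mathbb C^d$, some non-zero rational linear form would vanish on $K$. That form would be a real linear combination of the $L_i$, contrary to (3).

Hence $R=\mathbb C^d$, so $U=\mathbb R^d$ and $\mathfrak f=\mathfrak{so}(Q)$.

**Step 4. Approximating a given $b\in\mathbb R^s$.**

Since $M$ is surjective and vanishes on $P$, there is $v\in P^\perp$ with $Mv=b$. The vector
$$y=v+e+\tfrac12\bigl(a-Q(v)\bigr)e'$$
is non-zero and satisfies $Q(y)=a$ and $My=b$.

Fix a non-zero $x\in X_{\mathbb Z}$. By Witt's theorem, $y=gx$ for some $g\in O(Q)$. The vectors $e\pm e'$ lie in $K$, so the reflections in them preserve $M$. Also $Q(e\pm e')=\pm2$. Multiplying $g$ on the left by these reflections as needed, we obtain $g_0\in SO(Q)^\circ$ with $M(g_0x)=b$.

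By Steps 2 and 3, $g_0=\lim h_n\gamma_n$ with $h_n\in H$ and $\gamma_n\in\Gamma$. Then $\gamma_nx\in X_{\mathbb Z}$, and
$$M(\gamma_nx)=M(h_n\gamma_nx)\longrightarrow M(g_0x)=b .$$
This proves the theorem. ∎

## 4. Both inequalities in (1) are sharp

Remark 1.4 of [8] suggests that $d>2s$ may be unnecessary. It also says that the rank condition is probably necessary, but that no counterexample had been found. In fact neither inequality can be weakened.

**The theorem fails for $d=2s$.** Let $s\ge3$ and $q(u)=u_1^2+\dots+u_{s-1}^2-u_s^2$, with associated bilinear form $\beta$. On $\mathbb R^s\times\mathbb R^s$ take
$$Q(u,v)=q(u)+2q(v),\qquad M(u,v)=u+\sqrt2\,v,\qquad a=0 .$$
The set $X_{\mathbb Z}$ is infinite. On $K=\{(-\sqrt2\,v,v)\}$ we have $Q=4q(v)$, which is indefinite of rank $s\ge 3$. Condition (3) holds because $\alpha$ and $\sqrt2\,\alpha$ are both rational only when $\alpha=0$. However, on $X_{\mathbb Z}$,
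$$q(M(u,v))=Q(u,v)+2\sqrt2\,\beta(u,v)\in2\sqrt2\,\mathbb Z .$$
So $M(X_{\mathbb Z})$ is not dense.

**The theorem fails for rank $2$.** We adapt the classical binary counterexample to the Oppenheim conjecture. Let $\theta=1+\sqrt2$, and take
$$Q(x,y,z)=xz-y^2,\qquad M(x,y,z)=x-\theta^2z,\qquad a=0 .$$
Here $d=3>2s$, and (3) holds because $\theta^2$ is irrational. The form $Q|_K=\theta^2z^2-y^2$ is indefinite of rank $2$.

The points of $X_{\mathbb Z}$ are $k(m^2,\pm mn,n^2)$ with $k,m,n\in\mathbb Z$ and $m,n\ge0$. At such a point, $M$ takes the value $k(m^2-\theta^2n^2)$. If $(m,n)\ne(0,0)$, then
$$|m^2-\theta^2n^2|\ \ge\ |m-\theta n|\,(m+\theta^{-1}n)=|m^2-2mn-n^2|\ \ge\ 1 .$$
So $M(X_{\mathbb Z})$ misses the interval $(0,1)$.
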